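\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Twins of Length $\Omega(n^{5/8})$\\ in Every Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two disjoint subsequences of a permutation are called twins if their entries appear in the same relative order. Let $t(n)$ be the largest $k$ such that every permutation of length $n$ contains twins of length $k$. Gawron showed that $t(n)=O(n^{2/3})$ and conjectured that this is the correct order. The best previous lower bound, due to Bukh and Rudenko, is $\Omega(n^{3/5})$. We prove that $t(n)=\Omega(n^{5/8})$. The exponent $3/5$ is therefore not optimal, although the conjecture remains open. The proof loosely resembles the method of comparing shifted copies that Alon, Bruck, Farnoud, and Jain used to find approximate tandem repeats in binary sequences. We also obtain the conjectured order for all permutations whose points are well spread, and we improve the known lower bounds for twins in ordered matchings and hypermatchings.
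\end{abstract}

\section{Introduction}

A long enough sequence always contains some form of repetition, and a basic task in extremal combinatorics is to measure how much. For \emph{tandem repeats}, the two copies must be contiguous and adjacent. For \emph{twins}, the copies may be scattered and interleaved, and they only have to be disjoint. This paper is about twins in permutations, where two subsequences count as copies of each other if they are ordered in the same way.

Formally, sequences $a_1\dotsm a_k$ and $b_1\dotsm b_k$ are \emph{order-isomorphic} if, for all $i$ and $j$, we have $a_i<a_j$ exactly when $b_i<b_j$. \emph{Twins of length $k$} in a permutation $\pi$ of $[n]=\{1,\dotsc,n\}$ are two disjoint order-isomorphic subsequences of length $k$. For example, the subsequences $254$ and $163$ are twins of length $3$ in
\[
\pi=\underline{2}\,\underline{5}\,\overline{1}\,\overline{6}\,\underline{4}\,\overline{3}.
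\]
We write $t(\pi)$ for the maximum length of twins in $\pi$, and $t(n)$ for the minimum of $t(\pi)$ over all permutations of $[n]$. Passing to a subsequence shows that $t(n)$ is nondecreasing.

Splitting a longest monotone subsequence in two gives $t(n)=\Omega(\sqrt n)$ by the Erd\H{o}s--Szekeres theorem~\cite{es}. In the other direction, the expected number of twins of length $k$ in a random permutation is at most $\binom nk^2/k!\le(e^3n^2/k^3)^k$, so $t(n)=O(n^{2/3})$. Gawron~\cite{gawron} observed these bounds and conjectured that $t(n)=\Theta(n^{2/3})$. Bukh and Rudenko~\cite{br} proved that $t(n)=\Omega(n^{3/5})$, which to our knowledge has remained the best lower bound.

Here we raise the exponent to $5/8$. This falls short of Gawron's conjecture, which we prove only under an additional assumption on the permutation.

Our argument loosely resembles the way Alon, Bruck, Farnoud, and Jain~\cite[Section IV]{abfj} find a long approximate repeat in an arbitrary binary sequence. They regard several shifted copies of the sequence as codewords, use Plotkin's bound to find two that are close, and then average. We average over shifts along both axes of a permutation. Ordinary shifts suffice when the points are well spread. In general we replace them by more flexible objects, called ladders. Ladders exist because of the three-word case of Plotkin's argument: in each coordinate, two out of any three binary words agree.

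The next two subsections state our results and place them in the literature. Section~\ref{sec:bounds} contains the proofs for permutations, Section~\ref{sec:match} treats ordered matchings, and Section~\ref{sec:open} lists the questions that remain.

\subsection{Results}

Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that for all $n\ge2$,
\[
t(n)\ge c\,n^{5/8}.
\]
\end{thm}

We make no attempt to optimize $c$. The form of Plotkin's argument that we need is a lemma of Beame and Huynh-Ngoc~\cite{bh}, whose short proof we recall.

\begin{lem}\label{lem:three}
Given three linear orders on a set of $N$ elements, there are at least $N^{1/3}$ elements on which two of the orders coincide.
\end{lem}
\begin{proof}
For an element $z$ and $1\le i<j\le3$, let $\lambda_{ij}(z)$ be the maximum length of a sequence that ends at $z$ and increases in both the $i$th and the $j$th order. Any two distinct elements are compared in the same way by two of the orders, and the corresponding $\lambda_{ij}$ takes different values on them. Hence $z\mapsto(\lambda_{12}(z),\lambda_{13}(z),\lambda_{23}(z))$ is injective, and some $\lambda_{ij}$ takes a value of at least $N^{1/3}$.
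\end{proof}

We identify $\pi$ with the set of points $(i,\pi(i))$, and denote the coordinates of a point $p$ by $x(p)$ and $y(p)$. The conjectured order holds whenever a constant fraction of the points keep apart from each other.

\begin{thm}\label{thm:spread}
Let $n=w^3$ and $\delta\ge2/w$. Suppose that $\pi$ has $\delta n$ points, no two of which differ by less than $w$ in one coordinate and by less than $w^2$ in the other. Then
\[
t(\pi)\ge\frac{\delta^2}{384}\,n^{2/3}.
\]
\end{thm}

Finally, an \emph{ordered $r$-matching} with $n$ edges is a partition of $[rn]$ into $n$ sets of size $r$. Two sets of edges are \emph{isomorphic} if an order-preserving bijection between their vertex sets maps edges to edges. They are \emph{twins} if they are also disjoint. Let $g_r(n)$ be the largest $k$ such that every ordered $r$-matching with $n$ edges contains twins with $k$ edges each.

\begin{thm}\label{thm:match}
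We have $g_2(n)=\Omega(n^{5/8})$. Furthermore, for every fixed $r\ge3$,
\[
g_r(n)=\Omega\bigl(n^{1/r}/\log n\bigr).
\]
\end{thm}

\subsection{Related Work}

Twins were first studied for words. Axenovich, Person, and Puzynina~\cite{app} showed that every binary word of length $n$ contains twins of length $n/2-o(n)$. Bukh and Zhou~\cite{bz} treated larger alphabets with the help of Lemma~\ref{lem:three}. That lemma is tight up to a constant factor for any fixed number of orders, as shown by Beame, Blais, and Huynh-Ngoc~\cite{bbh}. The opposite goal of making adjacent intervals dissimilar leads to synchronization strings; see~\cite{xfqt} for recent work.

The work closest to ours is that of Bukh and Rudenko~\cite{br}. They form triples of entries with nearby values, apply Lemma~\ref{lem:three} inside a block of positions, and proceed greedily from block to block. Our Theorem~\ref{thm:sep} below is their argument with different parameters. We use it only to dispose of permutations whose points cluster. The new ingredients are Theorem~\ref{thm:ladder}, which applies the three-orders argument to all shifts at once, and an independent random choice on the two axes. Bukh and Rudenko also proved Gawron's conjecture for almost all permutations, removing a logarithmic factor from a bound of Dudek, Grytczuk, and Ruci\'nski~\cite{dgr1}. Theorem~\ref{thm:spread} gives a deterministic condition with the same conclusion.

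For ordered matchings, Dudek, Grytczuk, and Ruci\'nski~\cite{dgr2} showed how bounds for permutations carry over, and deduced $g_2(n)=\Omega(n^{3/5})$. The first part of Theorem~\ref{thm:match} uses their reduction. For general $r$, the same authors~\cite{dgr3} proved
\[
g_r(n)=\Omega\Bigl(n^{\frac35\cdot\frac1{2^{r-1}-1}}\Bigr)\qquad\text{and}\qquad g_r(n)=O\bigl(n^{2/(r+1)}\bigr).
\]
The second part of Theorem~\ref{thm:match} shows that the exponent is of order $1/r$. It follows from an elementary count, which we have not seen applied to this problem.

\section{Bounds on $t(n)$}\label{sec:bounds}

We deduce Theorem~\ref{thm:main} from two statements. Theorem~\ref{thm:sep} allows us to assume that the points do not cluster, and Theorem~\ref{thm:ladder} supplies the generalized shifts. Both need some terminology.

Let $w$ and $D$ be positive integers such that $w$ divides $D$ and $D$ divides $n$. Cut the horizontal axis $[n]$ into intervals of length $w$, called \emph{$x$-strips}, and into intervals of length $D$, called \emph{$x$-windows}. Define \emph{$y$-strips} and \emph{$y$-windows} in the same way on the vertical axis. Each window consists of $B=D/w$ strips. A \emph{box} is the product of an $x$-window and a $y$-window. An \emph{$x$-cell} is the product of an $x$-strip and a $y$-window, and a \emph{$y$-cell} is the product of an $x$-window and a $y$-strip. A set of points is \emph{separated} if it has at most one point in each $x$-cell and at most one in each $y$-cell.

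A \emph{link} is an ordered pair $(p,q)$ of distinct points of $\pi$ in the same box. Thus each link lies in one $x$-window and one $y$-window. We write $(p,q)\prec_x(p',q')$ if $x(p)<x(p')$ and $x(q)<x(q')$, and we define $\prec_y$ likewise. Two links are \emph{$x$-concordant} if they are comparable under $\prec_x$, and \emph{$y$-concordant} if they are comparable under $\prec_y$. Links in different $x$-windows are always $x$-concordant, and similarly for $y$. A set of links is \emph{consistent} if any two of them are both $x$-concordant and $y$-concordant.

\begin{defn}\label{def:ladder}
An \emph{$x$-ladder} is a sequence $R_1,\dotsc,R_k$ of nonempty sets of links, called \emph{rungs}, all lying in one $x$-window, such that
\begin{itemize}
\item $\alpha\prec_x\beta$ whenever $\alpha\in R_i$, $\beta\in R_j$, and $i<j$;
\item the links in any one rung lie in different $y$-windows.
\end{itemize}
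A \emph{$y$-ladder} is defined by exchanging $x$ and $y$.
\end{defn}

A \emph{triangle} in a set $G$ of links is a triple $(p_1,p_2,p_3)$ such that $(p_1,p_2)$, $(p_1,p_3)$, and $(p_2,p_3)$ all belong to $G$.

\begin{thm}\label{thm:sep}
Let $n=m^{16}$, $w=m^6$, and $D=m^9$. For every permutation $\pi$ of $[n]$, either $t(\pi)\ge m^{10}/80$, or $\pi$ has a separated set of at least $n/6$ points.
\end{thm}

\begin{thm}\label{thm:ladder}
Let $G$ be a set of links between points of a separated set, all lying in one $x$-window, and let $\ell$ be a positive integer. If $G$ contains no $x$-ladder with $B$ rungs of $\ell$ links each, then $G$ has at most $21000\,\ell B^3$ triangles. The same holds with $x$ and $y$ exchanged.
\end{thm}

We first show how ladders produce twins, and illustrate this with the easier Theorem~\ref{thm:spread}.

\begin{claim}\label{clm:twins}
If $\pi$ has a consistent set of $N$ links, then $t(\pi)\ge N/3$.
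\end{claim}
\begin{proof}
In a consistent set, a point is the first member of at most one link and the second member of at most one link. Each link therefore shares a point with at most two others, and we can greedily select $N/3$ pairwise disjoint links. By consistency, their first members and their second members form twins.
\end{proof}

The next claim is the averaging step.

\begin{claim}\label{clm:avg}
Let $\ell$ and $M\ge4\ell$ be positive integers. Suppose that we are given at most $M$ pairwise disjoint $x$-ladders in each $x$-window and at most $M$ pairwise disjoint $y$-ladders in each $y$-window, and that every rung has at most $\ell$ links. If $\Gamma$ links belong both to one of the $x$-ladders and to one of the $y$-ladders, then
\[
t(\pi)\ge\frac{\Gamma}{6M^2}\,.
\]
\end{claim}
\begin{proof}
Number the ladders in each window with distinct elements of $[M]$. Every window, on either axis, independently draws a uniform element of $[M]$. The ladder with that number, if there is one, is \emph{chosen}. We \emph{keep} a link $\alpha$ if
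\begin{enumerate}
\item it belongs to a chosen $x$-ladder and to a chosen $y$-ladder,
\item no other link of its $x$-rung belongs to a chosen $y$-ladder, and
\item no other link of its $y$-rung belongs to a chosen $x$-ladder.
\end{enumerate}
Two kept links in the same $x$-window lie in the same ladder. They lie in different rungs by the second condition, so they are $x$-concordant. The same holds for $y$, and hence the kept links are consistent.

Let $\alpha$ be one of the $\Gamma$ links. The first condition holds with probability $1/M^2$ and depends only on the two windows containing $\alpha$. The other links of the $x$-rung of $\alpha$ lie in other $y$-windows. So, given the first condition, each of them belongs to a chosen $y$-ladder with probability at most $1/M$, and the second condition fails with probability at most $\ell/M\le1/4$. The same bound holds for the third condition. The expected number of kept links is thus at least $\Gamma/(2M^2)$, and Claim~\ref{clm:twins} completes the proof.
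\end{proof}

For a point $p$, let $s(p)\in\{0,\dotsc,B-1\}$ be the position of its $x$-strip within its $x$-window.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Take $D=w^2$, so that $B=w$ and there are $w$ windows on each axis. The given $\delta n$ points form a separated set. Consider all links $(p,q)$ between these points with $x(p)<x(q)$. There are $w^2$ boxes, so by convexity the number of such links is at least
\[
w^2\binom{\delta w}{2}\ge\frac{\delta^2w^4}{4}\,.
\]
In each $x$-window, partition the links according to the \emph{shift} $s(q)-s(p)$, and partition the links with a given shift into rungs according to $s(p)$. By separation, a rung has at most one link in each $y$-window. We obtain fewer than $2w$ disjoint $x$-ladders that cover all the links in the window, and each rung has at most $w$ links. Do the same in each $y$-window, and apply Claim~\ref{clm:avg} with $\ell=w$ and $M=4w$. This gives $t(\pi)\ge\delta^2w^2/384$.
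\end{proof}

In an arbitrary permutation, we can guarantee separation only for smaller cells.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Call a cell \emph{crowded} if it contains at least three points. Suppose first that fewer than $n/4$ points lie in crowded $x$-cells and fewer than $n/4$ lie in crowded $y$-cells. Then at least $n/2$ points lie in no crowded cell, and each of these shares a cell with at most two other points. A greedy choice gives a separated set of at least $n/6$ points.

Otherwise, by symmetry, we may assume that at least $n/4$ points lie in crowded $x$-cells. List the points of each such cell from left to right and cut the list into consecutive triples, discarding at most two points. Since $\lfloor k/3\rfloor\ge k/5$ for $k\ge3$, we get at least $n/20$ disjoint triples. Distinct triples in the same $y$-window occupy disjoint intervals of the horizontal axis.

We build a consistent set by processing the $y$-windows one at a time. Call an $x$-strip \emph{used} once a link in it has been selected. Suppose that the current $y$-window has $N_0$ triples $(p_1,p_2,p_3)$ in unused strips. Order them in three ways, by $y(p_1)$, by $y(p_2)$, and by $y(p_3)$. Lemma~\ref{lem:three} gives $i<j$ and at least $N_0^{1/3}$ triples whose links $(p_i,p_j)$ are pairwise $y$-concordant. We select these links. Since $N_0\le m^9$, there are at least $N_0/m^6$ of them. They are pairwise $x$-concordant, because their triples occupy disjoint horizontal intervals. They are also concordant on both axes with all links selected earlier, which lie in other $x$-strips and other $y$-windows.

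Let $N$ be the total number of selected links. At most $N$ strips are ever used, and each contains at most $m^6/3$ triples. All other triples were available when their window was processed. Hence
\[
N\ge\frac1{m^6}\left(\frac{m^{16}}{20}-\frac{Nm^6}{3}\right),
\]
so $N\ge3m^{10}/80$. The result follows from Claim~\ref{clm:twins}.
\end{proof}

For these parameters, ordinary shifts are no longer adequate, since the links with a given shift may be concentrated in a few large rungs. Theorem~\ref{thm:ladder} provides ladders whose links are evenly distributed among their rungs. To prove it, we encode each triangle by three small numbers and show that few triangles have the same encoding.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
The argument is symmetric in the two axes, so we treat only $x$. In this proof, a ladder is an $x$-ladder contained in $G$ with exactly $\ell$ links in each rung.

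For $\alpha=(p,q)\in G$, let $h(\alpha)$ be the maximum number of rungs in a ladder whose links $(p',q')$ all satisfy $x(p')\le x(p)$ and $x(q')\le x(q)$. By assumption, $0\le h(\alpha)<B$. Put
\[
\phi(\alpha)=h(\alpha)+s(p)+s(q),
\]
so that $0\le\phi(\alpha)<3B$. Each of the three summands is nondecreasing in $x(p)$ and in $x(q)$. The \emph{signature} of a triangle $(p_1,p_2,p_3)$ is
\[
\bigl(\phi(p_1,p_2),\ \phi(p_1,p_3),\ \phi(p_2,p_3)\bigr).
\]
There are at most $27B^3$ signatures. Fix one, and let $\mathcal T$ be the set of triangles that have it. Since $27\cdot758<21000$, it suffices to show that $N=|\mathcal T|\le758\ell$.

We first show that the triangles in $\mathcal T$ lie in different $y$-windows. Suppose that $(p_1,p_2,p_3)$ and $(p'_1,p'_2,p'_3)$ are distinct triangles in the same $y$-window, and let $d_i=x(p'_i)-x(p_i)$. Some $d_i$ is nonzero. Either one of the other two differences is zero or has the same sign as $d_i$, or both of them have the opposite sign. In either case, after exchanging the two triangles if necessary, there are $i<j$ such that $d_i,d_j\ge0$ and $d_i+d_j>0$. By separation, distinct points in the same $y$-window lie in different $x$-strips. Hence
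\[
s(p'_i)+s(p'_j)>s(p_i)+s(p_j).
\]
We also have $h(p'_i,p'_j)\ge h(p_i,p_j)$. Thus $\phi(p'_i,p'_j)>\phi(p_i,p_j)$, and the two signatures differ.

In particular, the triangles in $\mathcal T$ are pairwise disjoint, so $x(p_1)$, $x(p_2)$, and $x(p_3)$ define three linear orders on $\mathcal T$. Call a set of three triangles \emph{aligned} if two of these orders coincide on it. We may assume that $N\ge9$. By Lemma~\ref{lem:three}, any nine triangles include an aligned set, since $9^{1/3}>2$. The number of aligned sets is therefore at least
\[
\binom N9\Big/\binom{N-3}{6}=\frac1{84}\binom N3 .
\]
An aligned set can be specified by a pair of orders $i<j$, its two extreme triangles, and its middle triangle. There are at most $3\binom N2$ ways to make the first two choices. For one of them, the number of possible middle triangles is at least
\[
\frac{\binom N3}{84\cdot3\binom N2}=\frac{N-2}{756}\,.
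\]

Suppose that $N>758\ell$. Then there are at least $\ell$ such middle triangles. Take the link $(p_i,p_j)$ from each of $\ell$ of them and from each of the two extreme triangles. We obtain $\alpha,\beta,\gamma_1,\dotsc,\gamma_\ell\in G$ such that
\[
\alpha\prec_x\gamma_u\prec_x\beta\qquad(1\le u\le\ell),
\]
where the links $\gamma_u$ lie in different $y$-windows. We can append $\{\gamma_1,\dotsc,\gamma_\ell\}$ as a new rung to a ladder attaining $h(\alpha)$. This shows that $h(\beta)\ge h(\alpha)+1$, and so $\phi(\beta)>\phi(\alpha)$. But $\phi(\alpha)$ and $\phi(\beta)$ are the same entry of the common signature, a contradiction.
\end{proof}

Theorem~\ref{thm:ladder} lets us cover links by $x$-ladders until few triangles remain uncovered, and likewise by $y$-ladders. Ramsey's theorem will then show that many links are covered on both axes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
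Let $m$ be a positive multiple of $3000$, and set
\begin{gather*}
n=m^{16},\qquad w=m^6,\qquad D=m^9,\qquad B=m^3,\\
\mu=m^2/12,\qquad \ell=10^{-12}m^4,\qquad M=10^{11}m^4 .
\end{gather*}
All of these are integers. We show that $t(\pi)\ge10^{-27}m^{10}$ for every permutation $\pi$ of $[n]$. Since $t$ is nondecreasing and $t(2)=1$, this implies the theorem.

By Theorem~\ref{thm:sep}, we may assume that $\pi$ has a separated set of at least $n/6$ points. There are $m^7$ windows on each axis and $m^{14}$ boxes. In each box, divide the points of the separated set into \emph{groups} of size $\mu$, discarding fewer than $\mu$ points. Fewer than $m^{14}\mu=n/12$ points are discarded in total, so at least $m^{14}$ groups are formed. We retain exactly $m^{14}$ of them. Let $E$ be the set of links $(p,q)$ such that $p$ and $q$ are in the same retained group and $x(p)<x(q)$. Then $E$ has $m^{14}\binom\mu2$ links and $m^{14}\binom\mu3$ triangles.

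In each $x$-window, start with the links of $E$ in that window. Repeatedly remove an $x$-ladder with $B$ rungs of $\ell$ links each, until none is left. The window contains $D$ points and hence at most $D\mu/2$ links of $E$, so the number of removed ladders is at most
\[
\frac{D\mu}{2B\ell}=\frac{10^{12}}{24}\,m^4\le M .
\]
Starting again from all of $E$, do the same with $y$-ladders in each $y$-window. Color a link of $E$ \emph{red} if it belongs to no removed $x$-ladder. Color it \emph{blue} if it is not red and belongs to no removed $y$-ladder. Let $\Gamma$ be the number of uncolored links, that is, of links that belong to removed ladders of both kinds.

Let $\Delta$ be the number of triangles whose three links are all red or all blue. Applying Theorem~\ref{thm:ladder} to the leftover links in each of the $2m^7$ windows gives
\[
\Delta\le2m^7\cdot21000\,\ell B^3=4.2\cdot10^{-8}\,m^{20}.
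\]
Since $\binom\mu3\ge\mu^3/8=m^6/13824$, it follows that
\begin{equation}\label{eq:few}
\Delta\le\frac1{40}\,m^{14}\binom\mu3 .
\end{equation}

Now pick a retained group uniformly at random, and then six of its points uniformly at random. These points span $15$ links and $20$ triangles. Every $2$-coloring of the edges of $K_6$ has a monochromatic triangle, so the six points span either an uncolored link or one of the $\Delta$ triangles. By the union bound,
\[
1\le\frac{15\,\Gamma}{m^{14}\binom\mu2}+\frac{20\,\Delta}{m^{14}\binom\mu3}\,.
\]
The last term is at most $1/2$ by~\eqref{eq:few}. Using $\binom\mu2\ge\mu^2/3$, we obtain
\[
\Gamma\ge\frac1{30}\,m^{14}\binom\mu2\ge\frac{m^{18}}{12960}\,.
\]
Finally, $M\ge4\ell$, so Claim~\ref{clm:avg} yields
\[
t(\pi)\ge\frac{\Gamma}{6M^2}\ge\frac{m^{10}}{77760\cdot10^{22}}\ge10^{-27}m^{10}.\qedhere
\]
\end{proof}

\section{Twins in Ordered Matchings}\label{sec:match}

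The two parts of Theorem~\ref{thm:match} are independent. The first follows from Theorem~\ref{thm:main} by the halving argument of~\cite{dgr2}, which we include for completeness. The second compares the number of sub-matchings with the number of their isomorphism types.

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Let $c$ be as in Theorem~\ref{thm:main}, and put $c'=\min\{3^{-5/8}c,\,1/3\}$. We show by induction that $g_2(n)\ge c'n^{5/8}$ for $n\ge2$. Any two edges are twins, which settles the cases $n\le5$.

Let $n\ge6$. Cut $[2n]$ into two intervals of equal length, and let $a$ be the number of edges that join them. If $a\ge n/3$, these edges define a permutation of length $a$. Twins in this permutation are twins in the matching, and they have at least $c(n/3)^{5/8}\ge c'n^{5/8}$ edges each. Otherwise, each interval contains $(n-a)/2>n/3\ge2$ edges. Twins found in the two intervals can be concatenated, which gives twins with at least $2c'(n/3)^{5/8}$ edges. This is at least $c'n^{5/8}$ because $3^5<2^8$.

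Now fix $r\ge3$ and an ordered $r$-matching with $n$ edges. Put
\[
k=\bigl\lfloor n^{1/r}/20\bigr\rfloor,\qquad j=\bigl\lfloor k/\log_2n\bigr\rfloor,
\]
and assume that $n$ is large enough for $j\ge1$. Since $k!\ge(k/e)^k$ and $r^r/r!\le e^r$, the number of isomorphism types with $k$ edges is
\[
\frac{(rk)!}{k!\,(r!)^k}\le\bigl(e^{r+1}k^{r-1}\bigr)^k .
\]
There are at least $(n/k)^k$ sets of $k$ edges. Hence some family $\mathcal F$ of pairwise isomorphic such sets satisfies
\[
|\mathcal F|\ge\left(\frac{n}{e^{r+1}k^r}\right)^k\ge\left(\frac{20^r}{e^{r+1}}\right)^k\ge4^k .
\]
Fix $S\in\mathcal F$. The number of sets of edges with fewer than $j$ edges outside $S$ is at most $2^k\sum_{i<j}n^i<2^kn^j\le4^k$. So some $S'\in\mathcal F$ has $|S'\setminus S|\ge j$. The isomorphism from $S'$ to $S$ maps $S'\setminus S$ onto a subset of $S$. This subset and $S'\setminus S$ are disjoint and isomorphic, and therefore $g_r(n)\ge j$.
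\end{proof}

\section{Open Problems}\label{sec:open}

The main question is still Gawron's conjecture, with the exponent now between $5/8$ and $2/3$. Both Theorem~\ref{thm:sep} and Theorem~\ref{thm:ladder} rest on Lemma~\ref{lem:three}, whose cube root cannot be improved~\cite{bbh}. However, our proof only pairs points that lie in the same box. Shifting or rescaling whole windows gives additional freedom, and we do not know how to use it when the points cluster at many scales.

One can also ask for $r$ pairwise disjoint order-isomorphic subsequences instead of two. Dudek, Grytczuk, and Ruci\'nski~\cite{dgr4} conjectured that the guaranteed length is of order $n^{r/(2r-1)}$. For $r\ge3$ the exponent in their lower bound exceeds $1/2$ by an amount that is exponentially small in $r$, and our argument does not improve it.

Finally, for ordered $r$-matchings with $r\ge3$, the exponent of $g_r(n)$ lies between $1/r$ and $2/(r+1)$. It would be interesting to determine even its asymptotic value as $r$ grows.

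\end{document}
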